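\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,textcomp}
\usepackage[margin=2cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\No}{\textnumero}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
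\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{K-moduli of Fano threefolds of degree at least 20}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-moduli stack is smooth at every K-semistable degeneration of smooth Fano threefolds of degree at least $20$. For the families \No2.13, 2.14, 2.16, 2.17, 2.20, 3.6, 3.7 and 3.8 we identify this stack with a GIT quotient stack of blow-ups of curves. With earlier work, this describes the K-moduli space of every family of degree at least $22$ other than $V_{22}$.
\end{abstract}

\maketitle

\section{Introduction}

Every deformation family of smooth complex Fano threefolds with a K-semistable member has a projective K-moduli space (see \cite{Xu25}). These spaces have mostly been worked out one family at a time. In degree at least $22$, families \No1.13, 1.14, 2.15, 2.18, 2.19, 3.10, 3.11 and 4.1 are treated in \cite{LX19,SS17,LZ,DJKQ,Zha,CT,CKSZ,CFFK}, respectively. Families \No3.9 and 4.2 are treated in \cite{CDF}, the one-dimensional moduli spaces in \cite{ACD}, and family \No7.1 reduces to quartic del Pezzo surfaces. Our starting point is Malbon's description of family \No2.21 in \cite{Mal}.

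Two problems recur in this work: to find the singular limits, and to show that their deformations are unobstructed. We solve the second problem for all families of degree at least $20$, and the first for eight families.

\begin{definition}
Fix a family of smooth Fano threefolds of degree $V=(-K_X)^3$ which has a K-semistable member. Let $\M\subset\M^{\text{K-ss}}_{3,V}$ be the closure of the locus of its K-semistable members, and let $M$ be the good moduli space of $\M$. The CM class of a family $f\colon\X\to B$ of Fano threefolds is $\lambda=-f_*\big((-K_{\X/B})^4\big)$.
\end{definition}

\begin{theorem}\label{theorem:smooth}
Let $X$ be a K-semistable, $\Q$-Gorenstein smoothable $\Q$-Fano threefold of degree $V\geq20$. Then $-K_X$ is a very ample Cartier divisor, every singularity of $X$ has the form $xy=\phi(z,w)$ with $\mathrm{mult}(\phi)\leq3$, and
$$\mathrm{Ext}^2(\Omega^1_X,\O_X)=0.$$
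Hence for $V\geq20$ the stacks $\M$ are smooth, pairwise disjoint connected components of $\M^{\text{K-ss}}_{3,V}$, and the spaces $M$ are normal.
\end{theorem}

Some bound on the degree is necessary, since different components meet in degree $12$ \cite{KP}.

In each family of the following table, a smooth member is the blow-up of a threefold $Y$ along a curve $C$, and maps naturally to a homogeneous space $Z$.

\begin{center}\small
\begin{tabular}{c|c|c|l|l|l}
\No & $V$ & $Z$ & $Y$ & $C$ & $\lambda$\\ \hline
2.13 & 20 & $\P^4$ & quadric & sextic of genus 2 & $39\alpha+26\gamma+20\kappa$\\
2.14 & 20 & $\Gr(2,5)$ & linear section & elliptic quintic & $25\alpha+30\beta$\\
2.16 & 22 & $\P^5$ & $(2,2)$-intersection & conic & $66\alpha+6\gamma+20\sigma$\\
2.17 & 24 & $\P^4$ & quadric & elliptic quintic & $50\alpha+36\eta+15D$\\
2.20 & 26 & $\Gr(2,5)$ & linear section & twisted cubic & $41\alpha+26\beta-6\sigma$\\
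3.6 & 22 & $\P^3$ & blow-up along a line & elliptic quartic & $36\alpha+30\beta$\\
3.7 & 24 & $\P^2\times\P^2$ & $(1,1)$-divisor & elliptic sextic & $30\alpha+36\beta-17D$\\
3.8 & 24 & $\P^2\times\P^2$ & $(1,2)$-divisor & conic fibre & $78\alpha+30\beta$
\end{tabular}
\end{center}

Let $G=\mathrm{Aut}(Z)$, except that $G=\mathrm{PGL}_3\times\mathrm{PGL}_3$ for \No3.8. In Section \ref{section:families} we construct a smooth $G$-variety $P$ of pairs $p=(C,Y)$ and define the tautological classes which appear in the last column. We write $X_p$ for the corresponding blow-up. Let $P^{\mathrm{ss}}$ be the set of points at which some $G$-invariant section of a positive multiple of $\lambda$ is nonzero.

\begin{theorem}\label{theorem:main}
For each of these eight families, $p\mapsto X_p$ induces isomorphisms
$$[P^{\mathrm{ss}}/G]\cong\M,\qquad \mathrm{Proj}\bigoplus_{m\geq0}H^0(P,m\lambda)^G\cong M.$$
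In particular, every K-semistable degeneration is one of the blow-ups $X_p$.
\end{theorem}

For \No2.14, 2.16, 3.6 and 3.8 the variety $P$ is projective and $\lambda$ is ample, so the Hilbert--Mumford criterion decides K-stability. For the other four families we use semistability in Mumford's general sense. We do not list the singular polystable orbits. For smooth threefolds we obtain the following:

\begin{cor}\label{cor:calabi}
Every smooth member of families \No2.13, 2.14, 2.16, 2.17, 3.6 and 3.7 is K-stable. Every smooth member of families \No2.20 and 3.8 is K-semistable, and its K-polystable degeneration is smooth.
\end{cor}

The general members of these families are known to be K-polystable \cite{book}, and we use this. Together with the papers cited above, Theorem \ref{theorem:main} covers all positive-dimensional spaces $M$ with $V\geq20$ except those of \No1.10, 2.12 and 3.5.

The closest earlier results concern degree at least $22$. In that range Liu \cite{Liu25} classified the possible singularities. Kaloghiros, Liu, Petracci and Zhao \cite{KLPZ} proved that $-K_X$ is very ample and that $X$ is not singular along a line. They also proved that the reduced K-moduli stack of $V_{22}$ is smooth, and an appendix to their paper shows that \No2.16 forms a connected component, so our results for that family overlap with theirs. Using the Hodge index theorem on an anticanonical K3 surface to control limits of nef divisors is an idea from \cite{LZ,CKSZ}.

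\medskip
\noindent\textbf{Structure of the paper}. In Section \ref{section:families} we construct $P$ and compute the CM class on it.

In Section \ref{section:limits} we study a K-semistable limit $X$. We first bound its singularities by volume estimates on the blow-ups of points and lines. For the eight families we then show that:
\begin{enumerate}
\item every line bundle on the general fibre specialises to a line bundle on $X$;
\item a nef line bundle stays nef, unless it is negative on a plane in $X$.
\end{enumerate}
Only finitely many classes of planes are possible, and this allows us to write $X$ as a blow-up.

In Section \ref{section:deformation} we prove Theorem \ref{theorem:smooth}. It follows that $\M$ is an open substack of $[P/G]$, which we identify using the fact that K-semistable fillings minimise the CM degree.

\section{The families $\{X_p\}$, and the class $\lambda$}\label{section:families}

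\subsection{The parameter spaces}
Consider first the six families other than \No3.6 and 3.8. Let $h$ be the hyperplane class of $Z$. Then $Y$ is cut out in $Z$ by $c$ equations of degree $k$, and $-K_Y=rh$. We define a smooth $G$-variety $\cH$ of curves, with a subbundle $\cB\subset H^0(Z,\O(k))\otimes\O_{\cH}$. Unless we say otherwise, $C$ is the zero scheme of the fibre of $\cB$. At special points of $\cH$ this scheme may have dimension greater than one.

\begin{itemize}
\item[2.13.] Stable $2\times3$ matrices of linear forms on $\P^4$, modulo row and column operations, form a smooth projective variety (cf. \cite{EPS}). Their minors span a rank 3 bundle $\cB_0$; put $\kappa=-c_1(\cB_0)$. Let $\cH$ be the bundle of lines in $H^0(\O(2))/\cB_0$, with relative hyperplane class $\gamma$. The bundle $\cB$ is spanned by $\cB_0$ and the chosen quadric.

\item[2.14.] Let $\cH=\Gr(5,H^0(Z,\O(1)))$, with $\cB$ tautological.

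\item[2.16.] Let $\cH$ be the Hilbert scheme of conics, and $\cB$ the bundle of quadrics containing the conic. Thus $\cH$ is the projectivised bundle of quadratic forms over $\Gr(3,6)$. Let $\gamma$ be its relative hyperplane class and $\sigma$ the Pl\"ucker class.

\item[2.17.] Let $\cH$ be the locus in the Hilbert scheme of $\P^4$ of curves linked by three quadrics to a smooth twisted cubic, and $\cB$ the bundle of quadrics containing the curve. By liaison in families \cite{Kle}, $\cH$ is open, smooth and irreducible. By the mapping cone construction, its curves are arithmetically Cohen--Macaulay and are cut out by five quadrics. The linking net restricts to a net or a pencil on the hyperplane spanned by the cubic. In the first case the curve is arithmetically Gorenstein, hence Pfaffian. The second case defines a prime divisor $D\subset\cH$, whose general point is an elliptic quartic meeting a line in one node. Let $\eta$ be the Hodge class.

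\item[2.20.] Let $\cH$ parametrise pairs of subspaces $W\subset\C^5$ and $\Theta\subset W\wedge\C^5$ of dimensions 2 and 4. Put $\cB=\Theta^\perp$, and let $\sigma$ be the Pl\"ucker class of $W$. Then $C$ is a linear section of the Schubert variety $Z\cap\P(W\wedge\C^5)$, which is a cone over $\P^1\times\P^2$.

\item[3.7.] Let $\Omega\subset\Gr(3,H^0(Z,\O(1)))$ be the orbit of the net of skew forms. Its nets cut out the graphs of isomorphisms $\P^2\cong\P^2$. Remove $\overline\Omega\setminus\Omega$ from the Grassmannian and blow up $\Omega$, to get $\cH$ with exceptional divisor $D$. The bundle $\cB$ is tautological. A net is a $3\times3$ matrix of linear forms on $\P^2$. Its determinant vanishes on $\Omega$, and the differential of the determinant identifies the normal space to $\Omega$ with the space of cubic forms. So a point of $D$ is a plane cubic on a graph, and we take $C$ to be this cubic.
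\end{itemize}

Let $P=\Gr(c,\cB)\to\cH$, with tautological subbundle $\mathcal A$, and put $\alpha=-c_1(\mathcal A)$ and $\beta=-c_1(\cB)$. A point $p\in P$ gives schemes $C_p\subset Y_p\subset Z$, and we set $X_p=\Bl_{C_p}Y_p$.

For the other two families we write the blow-up as a complete intersection. In both cases $\alpha$ and $\beta$ are the ample generators on the two factors of $P$.

\begin{itemize}
\item[3.6.] Let $P=\Gr(2,10)\times\Gr(2,4)$ parametrise a pencil of quadrics $\langle q_0,q_1\rangle$ and a pencil of planes $\langle l_0,l_1\rangle$, and let
$$X_p=\{u_0q_0+u_1q_1=v_0l_0+v_1l_1=0\}\subset\P^3\times\P^1\times\P^1.$$
\item[3.8.] Let $P=\P^{17}\times\Gr(2,3)$ parametrise a form $F(x,y)$ of bidegree $(1,2)$ and a pencil of lines, and let
$$X_p=\{F(x,y)=v_0l_0(x)+v_1l_1(x)=0\}\subset\P^2\times\P^2\times\P^1.$$
\end{itemize}
These complete intersections have dimension three for every $p$.

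Every smooth member of the eight families is of the form $X_p$, by its standard description (see \cite{book}). For \No2.13 the matrix defines the cubic scroll swept out by the $g^1_2$. For \No2.17 the twisted cubics come from general lines in the target of the second contraction $X\to\P^3$. For \No2.20, the line $\P(W)$ is the directrix of the cubic scroll in $\P^4$ defined by $C$.

\begin{lemma}\label{lemma:big}
There is an open subset $P^\circ\subset P$, with complement of codimension at least two, over which the $X_p$ form a flat family of Gorenstein canonical Fano threefolds.
\end{lemma}

\begin{proof}
We claim that, outside codimension two, $C_p$ is a nodal curve in the smooth locus of $Y_p$, and $Y_p$ has isolated singularities. For \No3.6 and 3.8 this is immediate from the product structure of $P$, so consider the other families.

Outside $D$ and a subset of codimension two, $C_p$ is a complete intersection of very ample divisors on a smooth variety. This variety is a cubic scroll, $\Gr(2,5)$, $\P^2$, $\P^1\times\P^2$ or $\P^2\times\P^2$. The assertion on $C_p$ therefore follows from the existence of Lefschetz pencils and the description of $D$.

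A prime divisor of $P$ either comes from $\cH$ or dominates $\cH$. In the first case its general $Y_p$ is smooth by Bertini's theorem, because $\cB$ generates the ideal of a nodal curve. The only exception is $D$ in \No3.7, where $Y_p$ has one node, and a general cubic avoids it. In the second case fix a general $C$. The divisor meets a general line of $\Gr(c,\cB)$. This line is a pencil of threefolds whose base surface is smooth, so all its members have isolated singularities. Being singular at a given point of $C$ is a condition of codimension three, so they are all smooth along $C$. The claim follows.

The isolated singularities of $Y_p$ are canonical. Indeed, outside codimension two they are nodes or lie on a del Pezzo threefold. In the latter case a general hyperplane section through the point is log canonical by \cite{HW}, and inversion of adjunction applies. Blowing up $C_p$ only adds nodes. It commutes with base change, because the centres form a flat family of regular embeddings (see \cite{Mal}).

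For \No3.6 and 3.8, $-K_{X_p}$ is the restriction of $\O(1,1,1)$. Otherwise $-K_{X_p}=rh-E$, with $E$ the exceptional divisor. This is ample, since outside codimension two $|(r-1)h-E|$ is free. Again the exception is $D$ in \No3.7. There the base locus of $|h-E|$ is the graph, on which $3h-2E$ is trivial. So $3h-2E$ is nef and $2h-E$ is ample.
\end{proof}

\subsection{The CM class}

\begin{lemma}\label{lemma:CM}
The CM class of this family in $\Pic(P^\circ)_\Q=\Pic(P)_\Q$ is the class $\lambda$ of the table in the Introduction.
\end{lemma}

\begin{proof}
We compute modulo classes of codimension two on the base, and omit push-forwards from the notation. Let $h_i$ be the hyperplane classes of the factors, normalised on each $\P^1$-bundle to have square zero. For \No3.6 and 3.8, respectively, we get
\begin{align*}
-\big(h_1+h_2+h_3-\tfrac{\alpha+\beta}2\big)^4\big(2h_1+h_2+\tfrac\alpha2\big)\big(h_1+h_3+\tfrac\beta2\big)&=36\alpha+30\beta,\\
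-\big(h_1+h_2+h_3-\alpha-\tfrac\beta2\big)^4\big(h_1+2h_2+\alpha\big)\big(h_1+h_3+\tfrac\beta2\big)&=78\alpha+30\beta.
\end{align*}

In the other cases let $\mathscr C\subset\Y$ be the universal pair, with normal bundle $\cN$, and put $A=-K_{\Y/P^\circ}=rh-\alpha$. Let $\omega$, $\eta$ and $\delta$ be the relative canonical, Hodge and discriminant classes of $\mathscr C$. The blow-up formula gives
$$\lambda=-A^4\cdot\Y+\big(6A^2-4Ac_1(\cN)+\tfrac12c_1(\cN)^2+\ch_2(\cN)\big)\cdot\mathscr C.$$
Here $c_1(\cN)=A+\omega$ and $\ch_2(\cN)=\ch_2(T_Z)-\frac12ck^2h^2-kh\alpha-\frac12\omega^2+\delta$. Hence
$$\lambda=a\alpha+\tfrac12(5r^2-ck^2)h^2+\ch_2(T_Z)-3rh\omega+\delta,$$
where all products are taken on $\mathscr C$, and
$$a=r^3(4-r/k)\deg Y-(5r+k)\deg C+6(p_a(C)-1).$$
On $\Gr(2,5)$ we have $\ch_2(T_Z)=\frac32h^2-s$, where $s=c_2(\mathcal U^\vee)$ and $\mathcal U$ is tautological. The terms are as follows.

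\begin{center}\small
\begin{tabular}{c|l|c|c|c|c}
\No & $\lambda$ & $h^2$ & $h\omega$ & $\delta$ & \\ \hline
2.13 & $39\alpha+23h^2-9h\omega+\delta$ & $3\gamma+2\kappa$ & $7\gamma+4\kappa$ & $20\gamma+10\kappa$ & \\
2.14 & $25\alpha+10h^2-s-6h\omega+\delta$ & $5\beta$ & $5\beta$ & $12\beta$ & $s=2\beta$\\
2.16 & $66\alpha+9h^2-6h\omega+\delta$ & $\gamma+2\sigma$ & $\gamma$ & $3\gamma+2\sigma$ & \\
2.17 & $50\alpha+23h^2-9h\omega+\delta$ & $3\eta+D$ & $5\eta+D$ & $12\eta+D$ & \\
2.20 & $41\alpha+10h^2-s-6h\omega+\delta$ & $3\beta-\sigma$ & $\beta-\sigma$ & $3\beta-2\sigma$ & $s=\beta$\\
3.7 & $30\alpha+\frac{19}2h^2+3\eta-6h\omega+\delta$ & $2\beta+4\eta$ & $6\eta$ & $12\eta$ & $\eta=\beta-D$
\end{tabular}
\end{center}

The entries follow from adjunction and the Grothendieck--Riemann--Roch formulas
$$c_1\big(H^0(\O_C(h))\big)=\tfrac12(h^2-h\omega)+\eta,\qquad 12\eta=\omega^2+\delta,$$
together with the following observations.

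For \No2.13 and 2.20, the degeneracy locus of the $2\times3$ matrix is the intersection of three divisors in a $\P^1$-bundle. They have class $h+h'+\kappa/6$ and $h+h'-\sigma/6$, respectively, where $h'$ is the normalised class of the $\P^1$-bundle. For \No2.20 the bundle $H^0(\mathcal U^\vee|_C)$ is trivial, which gives $s=\beta$.

For \No2.17, $\omega-\eta$ is the class of the divisor swept out by the lines over $D$. The total space $\mathscr C$ is smooth at the corresponding nodes because $H^1(T_{\P^4}|_C)=0$, so $\omega^2=-D$.

For \No3.7, the determinant of the net has class $\beta$ and vanishes simply along $D$, so $\omega=\eta=\beta-D$. The bundles $H^0(\O_C(h_i))$ are trivial, so $h_i^2=\eta$ and $\ch_2(T_Z)=3\eta$.
\end{proof}

For \No2.16 the class $\gamma+2\sigma$ is nef, so $\lambda=66\alpha+6(\gamma+2\sigma)+8\sigma$ is ample, as we claimed. In all cases a multiple of $\lambda$ has a $G$-linearisation, which is unique after passing to a further multiple.

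\section{The K-semistable limits}\label{section:limits}

Let $\X\to T$ be a $\Q$-Gorenstein smoothing of a K-semistable threefold $X=X_0$ over a smooth curve germ with parameter $t$. We make finite base changes when needed. Put $H=-K_X$ and $V=H^3=2g-2$, and assume $V\geq20$. By the valuative criterion (see \cite{Xu25}), every prime divisor $E$ over $X$ satisfies
$$S_X(E):=\frac1V\int_0^\infty\vol(H-uE)\,du\leq A_X(E).$$
By \cite{Liu18}, the local volume of every point satisfies
\begin{equation}\label{eq:local}
\hvol(x,X)\geq\tfrac{27}{64}V>8.
\end{equation}

\subsection{Preliminaries}
The results of this subsection hold for every family of degree at least $20$.

\begin{lemma}\label{lemma:embedding}
The threefold $X$ is Gorenstein and has no pencil of surfaces $F$ with $H^2F\leq3$. The divisor $H$ embeds $X$ in $\P^{g+1}$ as an intersection of quadrics and cubics.
\end{lemma}

\begin{proof}
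Suppose that $K_\X$ is not Cartier at $x$, and take the index one cover of $\X$. Its central fibre is a klt quasi-\'etale cover of $X$. By \eqref{eq:local} and the finite degree formula \cite{XZ21} it has local volume greater than $16$, so it is smooth by \cite{LX19}. The cover is then smooth over $T$, and the cyclic group acts fibrewise. Hence $\X\to T$ is locally trivial at the singular point $x$, a contradiction.

Let $F$ be a general member of a pencil of prime divisors. It is nef on a resolution of the pencil, so Siu's inequality gives $\vol(H-uF)\geq V-3uH^2F$. Thus $1\geq S_X(F)\geq V/(6H^2F)$, and $H^2F>3$.

A general $S\in|H|$ is a K3 surface with Du Val singularities \cite{Rei83}, and $H^0(X,H)\to H^0(S,H)$ is onto. We apply \cite{SD}, noting that $g\geq11$. If $H|_S$ is unigonal, then $|H|$ maps $X$ onto a surface scroll of degree $g$. The rulings give a pencil $F$ with $H\geq\frac g2F$, so that $H^2F\leq2V/g<4$. If $H|_S$ is hyperelliptic, then $X$ is a double cover of a scroll, whose planes give a pencil with $H^2F=2$. Both are impossible. So $|H|$ is free and its general curve section is a non-hyperelliptic canonical curve. The theorems of Noether and Enriques--Petri complete the proof.
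\end{proof}

\begin{lemma}\label{lemma:cA}
Every singularity of $X$ has the form $xy=\phi(z,w)$ with $\mathrm{mult}(\phi)\leq3$.
\end{lemma}

\begin{proof}
Suppose that $x\in X$ is not a hypersurface singularity, and let $\mu$ be its multiplicity. By \cite[\S2]{Rei80}, its embedding dimension is $\mu+1$, and the blow-up $X_1\to X$ of $x$ is normal and crepant. In particular $\mu\leq g$. Let $F$ be the exceptional Cartier divisor. Since $H-F$ is free, $\vol(H-uF)=V-\mu u^3$ for $0\leq u\leq1$.

If $\mu=g$, then $(H-F)^3=g-2$. So projection from $x$ maps $X$ birationally onto a threefold of minimal degree in $\P^g$, which is swept out by a pencil of planes. The corresponding surfaces in $X$ lie in three-dimensional linear spaces. They therefore have degree at most $3$, contrary to Lemma \ref{lemma:embedding}.

So $\mu\leq g-1$. Then some hyperplane contains the tangent space at $x$, so $H-2F$ is effective. Hence $\vol(H-uF)\geq(2-u)^3(V-\mu)$ for $1\leq u\leq2$, and
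\begin{equation}\label{eq:point}
\int_0^\infty\vol(H-uF)\,du\geq V+\frac{V-2\mu}4.
\end{equation}
If $\mu<g-1$, any component of $F$ destabilises $X$.

Suppose finally that $\mu=g-1\geq10$. The pair $(X_1,F)$ is not plt, since otherwise $F$ would be a Du Val del Pezzo surface of degree $\mu$. So there is an exceptional divisor $E$ over $X_1$ with $A_X(E)\leq e:=\ord_E(F)$. Let $I$ be the ideal of its centre on $X_1$, and fix $0<u<1$. Sections of $m(H-(u-\varepsilon)F)$ lying in $I^{\lceil m\varepsilon e\rceil}$ vanish to order at least $meu$ along $E$. The centre has codimension at least two, so
$$\vol(H-euE)\geq V-\mu(u-\varepsilon)^3-O(\varepsilon^2)>\vol(H-uF)$$
for small $\varepsilon>0$. The weak inequality $\vol(H-euE)\geq\vol(H-uF)$ holds for all $u$. Now \eqref{eq:point} gives $S_X(E)>e\geq A_X(E)$, a contradiction.

Thus $X$ is locally a hypersurface. If its equation has weight $d$ for weights $w_1,\ldots,w_4$, then $\hvol\leq(\sum w_i-d)^3d/\prod w_i$ (cf. \cite{LX19}). If the quadratic part has rank at most one, the weights $(3,2,2,2)$ give $\hvol\leq27/4$. If the equation is $xy=\phi$ with $\mathrm{mult}(\phi)\geq4$, the weights $(2,2,1,1)$ give $\hvol\leq8$. Both contradict \eqref{eq:local}.
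\end{proof}

It follows that $\Sing(X)$ is a disjoint union of points and smooth curves. Such a curve $\Gamma$ is of one of two types:
\begin{itemize}
\item type $A_1$, with local equations $xy=z^2b(z,w)$, where $b|_\Gamma\not\equiv0$;
\item type $A_2$, with local equation $xy=z^3$ at every point.
\end{itemize}
In type $A_1$ let $\nu$ be the total number of zeros of $b|_\Gamma$, counted with multiplicity. Put
$$n=\deg K_\Gamma+H\cdot\Gamma,\qquad \cT^1=\mathcal Ext^1(\Omega^1_X,\O_X),\qquad \mathcal L=\cT^1\otimes\O_\Gamma.$$
Then $\mathcal L$ is a line bundle on $\Gamma$, and $n\geq0$ unless $\Gamma$ is a line.

\begin{lemma}\label{lemma:curves}
In type $A_1$ we have $\deg\mathcal L=2n+\nu$. Moreover, $\Sing(X)$ contains no line, and $H^1(X,\cT^1)=0$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\Gamma$. The sheaf $\cN^\vee=I/I^2$ is locally free of rank three, and the quadratic part of the local equation is a map $\mathcal L^{-1}\to\mathrm{Sym}^2\cN^\vee$. Adjunction gives $\deg\cN=n+\deg\mathcal L$.

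In type $A_1$ the discriminant of this quadratic form has degree $\nu=3\deg\mathcal L-2\deg\cN$. So $\deg\mathcal L=2n+\nu$ and $\deg\cN=3n+\nu$. Near $\Gamma$ the kernel of $\cT^1\to\mathcal L$ has finite length, and it vanishes if $\nu=0$.

In type $A_2$ let $J=(x,y,z^2)$ be the Jacobian ideal, and put $\mathcal K^{-1}=I/J$. The quadratic form is nondegenerate on $J/I^2$. So $\deg\cN=\deg\mathcal L+\deg\mathcal K$, and $\deg\mathcal K=n$. Filter $\O_X$ by giving $I$ weight 2 and $J$ weight 3. The relation $xy=z^3$ in the graded ring shows that $\mathcal L\cong\mathcal K^3$. Thus near $\Gamma$ the sheaf $\cT^1$ is an extension of $\mathcal L$ by $\mathcal L\otimes\mathcal K^{-1}$, of degrees $3n$ and $2n$.

Suppose that $\Gamma$ is a line, so $n=-1$. In type $A_2$, and in type $A_1$ with $\nu=0$, the sheaf $\cT^1$ has no sections along $\Gamma$. Every deformation of $X$ is then locally trivial along $\Gamma$ to all orders (as in \cite{Pet}), so $X$ is not smoothable.

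Hence $\Gamma$ has type $A_1$ and $\nu\geq1$. Let $F$ be the exceptional divisor of the blow-up of $I$. It is a conic bundle in $\P(\cN)$, with $HF^2=-2$ and $F^3=-2\deg\cN+\deg\mathcal L=4-\nu$. As $H-F$ is free,
$$\vol(H-uF)=V-6u^2-(4-\nu)u^3\qquad(0\leq u\leq1).$$
The bundle $\cN^\vee(1)$ is globally generated of degree $6-\nu$, so $h^0(\cN^\vee(1))=9-\nu<g=h^0(I(1))$. Therefore $H-2F$ is effective, and as in \eqref{eq:point} we get
$$\int_0^\infty\vol(H-uF)\,du\geq V+\frac{V-22+2\nu}4\geq V.$$
Equality would force $V=20$, $\nu=1$ and $\vol(H-uF)=11(2-u)^3$ on $[1,2]$. The one-sided derivatives at $u=1$ would then be $-21$ and $-33$, whereas the volume is differentiable \cite{BFJ}. So the inequality is strict, and the crepant divisor over $\Gamma$ destabilises $X$.

Since no $\Gamma$ is a line, we have $3n\geq2n>\deg K_\Gamma$. This gives $H^1(X,\cT^1)=0$.
\end{proof}

\subsection{Proofs}
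From now on $X_t$ belongs to one of the eight families. Let $\Lambda=\Pic(X_t)$, with the bilinear form $D_1\cdot D_2\cdot H$. We may assume that $\Lambda$ is the class group of $\X$. It has a basis which generates the nef cone of $X_t$ and sums to $H$. In rank two this basis is $L=h$ and $N=(r-1)h-E$. In rank three it consists of the hyperplane classes $L_1,L_2,L_3$ of the factors of $\P^3\times\P^1\times\P^1$ or $\P^2\times\P^2\times\P^1$. The Gram matrices, in the order of the table, are
\begin{gather*}
\begin{pmatrix}6&6\\6&2\end{pmatrix},\quad
\begin{pmatrix}10&5\\5&0\end{pmatrix},\quad
\begin{pmatrix}8&6\\6&2\end{pmatrix},\quad
\begin{pmatrix}6&7\\7&4\end{pmatrix},\quad
\begin{pmatrix}10&7\\7&2\end{pmatrix},\\
\begin{pmatrix}4&4&3\\4&0&2\\3&2&0\end{pmatrix},\quad
\begin{pmatrix}2&4&3\\4&2&3\\3&3&0\end{pmatrix},\quad
\begin{pmatrix}2&5&2\\5&2&3\\2&3&0\end{pmatrix}.
\end{gather*}
We write $\xi\in\Lambda^\vee$ as the list of its values on this basis, and put $q(\xi)=-\xi^2$. Thus $q$ is given by minus the inverse Gram matrix.

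Extend a general $S\in|H|$ to a family $\mathscr S\subset\X$ with smooth general fibre, and let $\wt S$ be the central fibre of a simultaneous resolution. By the Lefschetz theorem, $\Lambda$ is a primitive sublattice of $\Pic(\wt S)$.

\begin{lemma}\label{lemma:cartier}
Every Weil divisor on $\X$ is Cartier. Hence $\Pic(X)=\Lambda$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, because $H^1(\O_X)=H^2(\O_X)=0$. The fourfold $\X$ has hypersurface singularities. By Grothendieck's parafactoriality theorem, the non-Cartier locus of a divisor has no isolated points. So suppose that some divisor is non-Cartier along a curve $\Gamma\subset\Sing(X)$.

Near any point of $\Gamma$, write $\X$ as $xy=\Phi(z,w,t)$. The local analytic class group is the free abelian group on the irreducible factors of $\Phi$, modulo their sum. Hence $\Phi$ is reducible.

Suppose that $\Gamma$ has type $A_2$. Its points have local volume $9$, so $V=20$ by \eqref{eq:local}. Then $\Lambda=\langle L,H\rangle$, and $L$ is non-Cartier along $\Gamma$. At a point of $S\cap\Gamma$ we may take $\mathscr S=\{w=0\}$. The function $\Phi(z,0,t)$ is reduced, so the above description of class groups shows that $L|_{\mathscr S}$ is non-Cartier. Hence $L$ is nonzero on the $A_2$-lattice of $\wt S$ over this point, and its projection to that lattice has square at most $-2/3$. There are at least two such points, since $\Gamma$ is not a line. The Hodge index theorem on $\wt S$ now gives $(L\cdot H)^2/20-L^2\geq4/3$. But the left side equals $6/5$ for \No2.13 and $5/4$ for \No2.14.

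So $\Gamma$ has type $A_1$. Since $X_t$ is smooth, two factors of $\Phi$ have common zeros only on $t=0$. Their restrictions to $t=0$ therefore share a branch, which must be $z=0$. It follows that there are exactly two factors. One of them has multiplicity one on $t=0$, and we take it as the coordinate $z$. Then
$$\Phi=z\big(zb(z,w,t)+t^jv\big),\qquad v\text{ a unit}.$$
Where $b\neq0$, the critical value of the equation with respect to $x,y,z$ has leading term $\pm t^{2j}v^2/4b$. The coefficient of $t^{2j}$ is the first nonzero local Kodaira--Spencer class. These coefficients glue to a meromorphic section of $\mathcal L$ with no zeros and with $\nu$ poles. So $2n+\nu=-\nu$ by Lemma \ref{lemma:curves}. As $n\geq0$, we get $n=\nu=0$, and $\Gamma$ is a conic.

Let $\wt\X\to\X$ be a small $\Q$-factorialisation. Over each such conic it is locally a small resolution of $xy=z(z+t^j)$, and elsewhere it is an isomorphism. Thus every divisor on $\wt\X$ is Cartier, and its central fibre contains a crepant divisor $F$ which is a $\P^1$-bundle over $\Gamma$. The line bundle $\O(F)$ extends to $\wt\X$ and gives a class $e\in\Lambda$. Since $F\cdot H$ consists of two fibres, we have $e\cdot H=0$, $e^2=-4$ and $e\cdot\Lambda\subset2\Z$. So $\xi=e/2\in\Lambda^\vee$ satisfies $\xi\cdot H=0$ and $q(\xi)=1$.

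Write $\xi=(x,y)$ or $(x,y,z)$. On the hyperplane $\xi\cdot H=0$, the eight forms $q$ are
$$\frac{5x^2}6,\ \frac{4x^2}5,\ \frac{11x^2}{10},\ \frac{24x^2}{25},\ \frac{26x^2}{29},\ \frac{25y^2+28yz+36z^2}{32},\ \frac{3(x-y)^2+8z^2}{12},\ \frac{25x^2+6xz+33z^2}{34}.$$
Only the form of \No3.7 takes the value $1$, and then by symmetry we may assume $e=L_2-L_1$.

In that case $H-ue$ is nef on $X_t$ for $0\leq u\leq1$, with volume $24-12u^2$. For $1\leq u\leq2$ we have
$$H-ue=(3-u)L_1+(2-u)L_3+(u-1)(2L_1-L_2+L_3),$$
where $2L_1-L_2+L_3$ is the exceptional divisor of $X_t\to\P^2\times\P^1$. By semicontinuity of volumes,
$$24\,S_X(F)\geq\int_0^1(24-12u^2)\,du+\int_1^23(3-u)^2(2-u)\,du=20+\frac{17}4>24.$$
This contradicts $A_X(F)=1$.
\end{proof}

The \emph{class} $\xi\in\Lambda^\vee$ of a plane in $X\subset\P^{g+1}$ is given by degrees on its lines, so that $\xi\cdot H=1$. The next argument adapts Wi\'sniewski's proof \cite{Wis} that the nef cone is constant in smooth Fano families.

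\begin{lemma}\label{lemma:planes}
If a nef class on $X_t$ is not nef on $X$, then it is negative on a plane in $X$. The class of any plane satisfies $q(\xi)\leq2$, with equality only if $\xi\in\Lambda$. Two planes of different classes satisfy
\begin{equation}\label{eq:pair}
(\xi\cdot\xi')^2\leq\big(2-q(\xi)\big)\big(2-q(\xi')\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose an extremal ray $R$ of $X$ on which the class is negative. We have $\mathrm{Nef}(X)\subset\mathrm{Nef}(X_t)$, and $R^\perp$ does not support the larger cone. So a divisor in the relative interior of the facet $R^\perp\cap\mathrm{Nef}(X)$ is ample on $X_t$. Its contraction $\varphi$ is an isomorphism on $X_t$ and is birational on $X$.

Let $\ell$ be a contracted rational curve not contained in $\Sing(X)$. Since $\X$ is a local complete intersection, $\ell$ moves in a family of dimension at least $H\cdot\ell+1$ \cite[II.1.3]{Kol}. All curves of this family are contracted, so they lie in $X$.

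Suppose that all fibres of $\varphi$ have dimension at most one. Then $R^1\varphi_*\omega_X=0$ implies $H^1(\ell,\omega_X|_\ell)=0$ for any integral contracted curve $\ell$, so $\ell$ is a line. It is not in $\Sing(X)$, by Lemma \ref{lemma:curves}. So the exceptional locus contains a two-dimensional family of contracted lines. They sweep out a plane, which is contracted to a point, a contradiction.

Hence some surface $\Pi$ is contracted to a point. It is covered by rational curves \cite{Kaw}. Let $\ell$ be one of least degree through a very general point. By bend-and-break, $\ell$ moves in a family of dimension at most two. So $\ell$ is a line moving in a two-dimensional family, and $\Pi$ is a plane.

A plane cuts a line on $S$, whose strict transform $\wt\ell\subset\wt S$ has square $-2$. The vector $\wt\ell-\xi$ lies in the negative definite space $\Lambda^\perp\subset\Pic(\wt S)_\Q$ and has square $q(\xi)-2$. This gives the second assertion, as $\Lambda$ is primitive. Planes of different classes share no curve, so their lines on $S$ are disjoint. Then \eqref{eq:pair} is the Cauchy--Schwarz inequality in $\Lambda^\perp$.
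\end{proof}

If a class is nef on $X$, then its section ring commutes with base change, by Kawamata--Viehweg vanishing. If moreover it is the pullback of $\O(1)$ by a contraction $X_t\to\P^j$, then its ample model on $X$ has degree one and $\Delta$-genus zero. So it is free and defines a contraction $X\to\P^j$ \cite{Fuj}.

\begin{lemma}\label{lemma:blowup}
Suppose that the family is not \No3.6 or 3.8, and that $L=h$ is nef on $X$. Let $\pi\colon\X\to\Y$ be its contraction, and let $C\subset Y:=Y_0$ be the flat limit of the curves $C_t$. Then $X=\Bl_CY$ and $-K_Y=rL$. The threefold $Y$ has canonical hypersurface singularities, only finitely many of which lie on $C$.
\end{lemma}

\begin{proof}
The divisor $E=rL-H$ is effective on $X$, and it is exceptional because $L^2E=0$. So $-K_Y=rL$ and $K_X=\pi^*K_Y+E$.

On both $\X$ and $X$ we have $R^i\pi_*\O(jH)=0$ for $i>0$ and $j\geq-1$. Hence $\pi_*\O_X(-E)$ is the ideal $I_C$. Since $H$ is very ample and the fibres of $\pi$ have dimension at most two, Castelnuovo--Mumford regularity gives $\pi_*\O_X(-jE)=I_C^j$. Thus $X=\Bl_CY$.

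As $X$ is canonical, so is $Y$, and no crepant divisor over $Y$ has its centre inside $C$. So $Y$ is smooth at the generic points of $C$, and is compound Du Val at its closed points \cite[\S5.3]{KM}. Away from $C$ it is isomorphic to $X$.
\end{proof}

\begin{lemma}\label{lemma:limit}
Suppose that $X_t=X_{p(t)}$ for a morphism $T\setminus\{0\}\to P$. After acting by a morphism $T\setminus\{0\}\to G$, the maps $X_t\to Z$ extend to $\X$, and $p(t)$ has a limit $p\in P$ with $X\cong X_p$ over $Z$. The point $p$ is determined by the morphism $X\to Z$.
\end{lemma}

\begin{proof}
\emph{Rank two.} In all five lattices $q(x,1-x)>2$ for $x\leq-1$. So $L$ is nef by Lemma \ref{lemma:planes}, and Lemma \ref{lemma:blowup} applies. By \cite{Fuj}, $Y$ is a quadric, a $(2,2)$-intersection, or an arithmetically Gorenstein quintic in $\P^6$. The quintic is Pfaffian by the Buchsbaum--Eisenbud theorem. It is not a cone, because it has hypersurface singularities. So it is a linear section of $\Gr(2,5)$, in a way that is unique up to $G$ and compatible with deformation. Thus $\Y\subset Z\times T$ in all cases.

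If $N$ is not nef, there is a plane of class $(x,1-x)$ with $x\geq2$. Its image in $Y$ has degree $x^2\geq4$, and is a fixed component of the subsystem of $|(r-1)L|$ given by $|N|$. Members of this subsystem have degree $4$ or $5$. So its moving part is empty or consists of planes. The first is impossible since $h^0(N)\geq2$. The second is impossible since a general hyperplane section of the quintic is a Du Val del Pezzo surface, with finitely many lines. Hence $N$ is nef, and so free.

For \No2.16, $\cH$ is a projective Hilbert scheme, and we are done.

For \No2.13, 2.14 and 2.20 the limit $p$ exists because $P$ is projective. The space $\cB_p$ cuts on $Y$ the system given by $|N|$, so $C_p$ is one-dimensional. It then has the expected Hilbert polynomial. Since it contains $C$, it equals $C$.

The curve $C$ determines $\cB_p$. For \No2.13, the matrix is recovered from the linear syzygies of $\cB_p$. For \No2.20, suppose that $\Theta\subset(W\wedge\C^5)\cap(W'\wedge\C^5)$ with $W\neq W'$. If $W\cap W'=0$, then $\P(\Theta)\cap Z$ is a quadric surface. Otherwise $\P(\Theta)$ lies in a $\P^4$ which contains a $\P^3\subset Z$, so $\P(\Theta)\cap Z$ contains a plane. Hence $W$ is unique.

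For \No2.17, the class $N$ defines a birational morphism $X\to\P^3$. The preimage of a general line maps to a cubic curve $\Gamma\subset Y$ through two general points. If $\Gamma$ were planar, its plane would lie in the quadric $Y$, and so would the line joining these points. So $\Gamma$ is a smooth twisted cubic. The two quadrics defining the line, together with $Y$, link $\Gamma$ to a curve $C'\in\cH$. This curve contains the pure one-dimensional part of $C$, and equals it because both have degree 5. As $C$ and $C'$ have the same Hilbert polynomial, $C=C'$.

\smallskip
\emph{Family \No3.7.} If $\xi\cdot H=1$, then $12q=3(x-y)^2+8z^2-4z$. By Lemma \ref{lemma:planes}, the possible classes of planes with a negative entry are $(1,-1,1)$, $(-1,1,1)$ and $(1,1,-1)$. So $L=L_1+L_2$ is nef, and Lemma \ref{lemma:blowup} applies.

The divisors $\pi_*L_1$ and $\pi_*L_2$ on $\Y$ are Cartier outside the finite set $C\cap\Sing(Y)$, hence everywhere by parafactoriality. This excludes the first two classes, whose planes would be contracted by $\pi$. So $L_1$ and $L_2$ are nef. They map $Y$ finitely and birationally onto an irreducible $(1,1)$-divisor. Such a divisor is normal, so this map is an isomorphism.

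If $L_3$ is nef, the limit net cuts out a curve. It then lies outside $\overline\Omega$, and we conclude as for \No2.14. Otherwise there is a plane of class $(1,1,-1)$. Its image is a graph in the base locus of the limit net, so this net lies in $\Omega$. The limit of the curves in $\cH$ then lies in $D$, and it is the flat limit $C$.

\smallskip
\emph{Family \No3.6.} If $\xi\cdot H=1$, then $32q=25y^2+28yz+36z^2-20y-24z+4$. The possible classes with a negative entry are
$$\xi_1=(1,1,-1),\quad\xi_2=(1,-1,1),\quad\xi_3=(-1,1,1),\quad\xi_4=(2,-1,0),$$
with $32q=41,33,49,49$.

If $L_2$ or $L_3$ is nef, then it defines a morphism to $\P^1$, and so is trivial on every plane. Thus if $\xi_2$ or $\xi_3$ occurs, then $L_3$ is not nef and $\xi_1$ occurs. This violates \eqref{eq:pair}, since $32\,\xi_1\cdot\xi_2=29$ and $32\,\xi_1\cdot\xi_3=27$. So $L_1$ is nef and defines a birational morphism to $\P^3$. A plane of class $\xi_4$ would map to a quartic surface contained in a quadric. So $L_2$ is nef, which excludes $\xi_1$. Hence all three $L_i$ are nef.

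\smallskip
\emph{Family \No3.8.} If $\xi\cdot H=1$, then $34q=25x^2+6xz+33z^2-20x-16z+4$. The possible classes $\xi_1,\ldots,\xi_6$ with a negative entry are
$$(1,1,-1),\quad(0,2,-1),\quad(1,-1,1),\quad(2,-1,0),\quad(-1,1,1),\quad(-1,2,0),$$
with $34q=52,53,32,64,60,49$. For $(i,j)=(2,3),(2,4),(6,3),(6,4),(1,5)$ we have $34\,\xi_i\cdot\xi_j=42,14,32,56,48$, and each of these pairs violates \eqref{eq:pair}. In particular $L_2$ is nef if $\xi_2$ or $\xi_6$ occurs.

A free divisor of positive square on a K3 surface cannot have degree one on an isotropic class \cite{SD}. Let $\ell_i\subset\wt S$ be the curve given by a plane of class $\xi_i$. The class $L_3-\ell_2$ is isotropic of $L_2$-degree one, which excludes $\xi_2$. If $\xi_1$ occurs, then $L_3-\ell_1$ is isotropic of $L_1$-degree one. So $L_1$ is not nef, and $\xi_6$ occurs. But then $L_1-L_3+\ell_1-\ell_6$ is isotropic of $L_2$-degree one, a contradiction.

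So $L_3$ is nef. Only $\xi_4$ and $\xi_6$ remain, and they do not occur together. If $\xi_6$ occurs, then $L_2,L_3$ define a birational morphism to $\P^2\times\P^1$ which maps a plane four-to-one onto a fibre. If $\xi_4$ occurs, then $L_1,L_3$ map $X$ onto an irreducible surface in $\P^2\times\P^1$ which dominates $\P^1$ and contains a fibre. Both are impossible, so all three $L_i$ are nef.

\smallskip
In these last two families, the pencils embed in the systems of quadrics or hyperplanes after multiplication by the equations of the exceptional divisors. They determine the limit $p$, together with the image of $X$ in $Z$. We obtain a finite morphism from $\X$ to the flat family of complete intersections $X_{p(t)}$. On $X$ it is birational onto its image, since $L_1^3=1$ for \No3.6 and $L_2^2L_3=1$ for \No3.8. Comparing degrees shows that the Cohen--Macaulay scheme $X_p$ is integral. Comparing Hilbert polynomials then gives $X\cong X_p$.
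\end{proof}

\section{Deformation theory and the comparison with GIT}\label{section:deformation}

We first extend Namikawa's argument \cite{Nam} for terminal Fano threefolds to our non-isolated singularities.

\begin{lemma}\label{lemma:unobstructed}
Let $X$ be as in Theorem \ref{theorem:smooth}. Then $\mathrm{Ext}^2(\Omega^1_X,\O_X)=0$.
\end{lemma}

\begin{proof}
By Serre duality we must show that $H^1(\Omega_X^1\otimes\omega_X)=0$. As $X$ is normal with hypersurface singularities, $\Omega^1_X$ is torsion-free and has depth at least two at closed points. So in the exact sequence
$$0\longrightarrow\Omega^1_X\longrightarrow\Omega^{[1]}_X\longrightarrow\mathcal Q\longrightarrow0,$$
where $\Omega_X^{[1]}$ is the reflexive hull, $\mathcal Q$ is zero or pure of dimension one. Hence $H^0(\mathcal Q\otimes\omega_X)$ is dual to $H^1(\mathcal Ext^2(\mathcal Q,\O_X))$.

The cokernel of $\cT^1\to\mathcal Ext^2(\mathcal Q,\O_X)$ lies in $\mathcal Ext^2(\Omega_X^{[1]},\O_X)$, which has finite length. All these sheaves have support of dimension at most one, and $H^1(\cT^1)=0$ by Lemma \ref{lemma:curves}. Therefore $H^0(\mathcal Q\otimes\omega_X)=0$. It remains to prove that $H^1(\Omega_X^{[1]}(-S))=0$ for a general $S\in|H|$.

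Along $S$, the threefold $X$ is locally the product of $S$ and a disc. So there are exact sequences
$$0\to\mathcal F\to\Omega_X^{[1]}\to\Omega_S^{[1]}\to0,\qquad 0\to\Omega_X^{[1]}(-S)\to\mathcal F\to\O_S(-S)\to0.$$
Since $H^0(\Omega_S^{[1]})=H^0(\O_S(-S))=0$, it is enough to show that $H^1(\Omega_X^{[1]})\to H^1(\Omega_S^{[1]})$ is injective.

Let $\rho\colon X'\to X$ be a resolution. Then $\Omega_X^{[1]}=\rho_*\Omega^1_{X'}$ by \cite{GKKP}. The Leray spectral sequence embeds $H^1(\Omega_X^{[1]})$ in $H^1(\Omega^1_{X'})=N^1(X')_\C$, and its image consists of classes of degree zero on all contracted curves. As $X$ has rational singularities, such classes come from $N^1(X)_\C$. By the Hodge index theorem, this space restricts injectively to the ample divisor $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:smooth}]
The assertions on $X$ are Lemmas \ref{lemma:embedding}, \ref{lemma:cA} and \ref{lemma:unobstructed}. Since $X$ is a reduced local complete intersection, its deformations are unobstructed. So $\M_{3,V}^{\text{K-ss}}$ is smooth along $\M$, and $\M$ meets no other component. Normality of $M$ follows from \cite[Theorem 4.16]{Alp}.
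\end{proof}

We need the following form of CM minimisation. It is known (see \cite{Xu21,Hat}), and we include a proof.

\begin{lemma}\label{lemma:minimise}
Let $\X$ and $\X'$ be $\Q$-Gorenstein families of klt Fano threefolds over $T$, identified over $T\setminus\{0\}$. Write $\lambda_{\X'}=\lambda_\X+d[0]$ under this identification. If $X_0$ is K-semistable, then $d\geq0$. If in addition $X_0'$ is K-unstable, then $d>0$.
\end{lemma}

\begin{proof}
For divisible $m$, choose a basis $s_1,\ldots,s_{N_m}$ of $H^0(\X,-mK_\X)$ over $\O_{T,0}$ such that the $t^{-a_i}s_i$ form a basis for $\X'$. By Riemann--Roch, $d=-24\lim m^{-4}\sum a_i$.

Put $v=\ord_{X_0'}$ and $A=A_{(\X,X_0)}(v)\geq0$. Then $a_i=v(s_i)-mA$. The divisor $\Delta=\frac1{mN_m}\sum\mathrm{div}(s_i)$ restricts to a basis type divisor on $X_0$. By inversion of adjunction $(\X,X_0+\delta_m\Delta)$ is log canonical, where $\delta_m$ is the $m$-th stability threshold of $X_0$. Hence $\sum a_i\leq mN_mA(\delta_m^{-1}-1)$. Since $\lim\delta_m\geq1$ (see \cite{Xu25}), we get $d\geq0$.

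If $X_0'$ is K-unstable, it has a special test configuration with negative Futaki invariant \cite{LX14}. This is induced by a one-parameter subgroup $\tau$ acting on a Hilbert scheme. For $j\gg0$, the arcs $\tau(t)[X'_{t^j}]$ and $\tau(t)[X'_0]$ have the same limit. So the first arc is a family of klt Fano threefolds. Its CM class differs from that of the base change of $\X$ by $(jd+w)[0]$, where $w<0$ is a positive multiple of the Futaki invariant. By the first part $jd+w\geq0$, so $d>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Theorem \ref{theorem:smooth}, $\M$ is smooth and irreducible. By Lemma \ref{lemma:cartier}, the chosen basis of $\Lambda$ extends locally over $\M$. It is canonical, up to exchanging $L_1$ and $L_2$ for \No3.7. The morphisms $X\to Z$ of Lemma \ref{lemma:limit} are given by complete linear systems of nef classes, followed for $\Gr(2,5)$ by the Pfaffian presentation. These constructions commute with base change. So the choices of such a morphism form a $G$-torsor $U\to\M$.

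Each $X\to Z$ is birational onto its image, so $U$ is an algebraic space. It is cohomologically affine over $M$, and therefore affine over $M$ \cite[Proposition 3.3]{Alp}. Thus $U$ is smooth and quasi-projective.

A dense open subset of $U$ is identified with an open subset of $P$. By Lemma \ref{lemma:limit}, every arc in $U$ whose generic point lies in this subset has a limit in $P$, and this limit depends only on the closed point of the arc. Since $U$ is normal, we get a birational morphism $U\to P$. It is injective, because $X\cong X_p$ over $Z$. By Zariski's Main Theorem it is an open immersion. By Lemma \ref{lemma:CM}, the CM class of $\M$ pulls back to $\lambda|_U$.

Let $s$ be an invariant section of $m\lambda$ over $U$, with $m>0$, and let $\Delta\subset P\setminus U$ be a prime divisor. A general $p\in\Delta$ lies in $P^\circ$. The Fano threefold $X_p$ is K-unstable, since otherwise $p\in U$. Take a general arc through $p$. After base change, the family over the punctured arc has a K-semistable filling (see \cite{Xu25}), and $s$ is regular for that filling. By Lemma \ref{lemma:minimise}, $s$ vanishes along $\Delta$.

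So $s$ extends to $P$, and the complement of $U_s=U\cap\{s\neq0\}$ in $P_s=\{s\neq0\}$ has codimension at least two. The CM class descends to an ample class on $M$ (see \cite{Xu25}). Hence the sets $U_s$ are affine and cover $U$. The complement of an affine open subset has pure codimension one, so $U_s=P_s$. Therefore $U=P^{\mathrm{ss}}$ and $H^0(P,m\lambda)^G=H^0(\M,m\lambda)$, which gives both isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:calabi}]
We write $\lambda$ as a positive combination of divisors whose union is the locus where $Y_p$ or $C_p$ is not smooth of the expected dimension. The discriminant of $Y_p$, or of the elliptic quartic for \No3.6, is a positive multiple of $\alpha$. By Lemma \ref{lemma:CM} we have:
\begin{align*}
2.13&\colon\ 25\alpha+2\delta+14(\alpha-\gamma), & 2.20&\colon\ \tfrac12\big(65\alpha+23\delta+17(\alpha-\beta+2\sigma)\big),\\
2.14&\colon\ 25\alpha+\tfrac52\delta, & 3.6&\colon\ 21\alpha+\tfrac{15}2(2\alpha+4\beta),\\
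2.16&\colon\ 42\alpha+10\delta+24(\alpha-\gamma), & 3.7&\colon\ 30\alpha+3\delta+19D,\\
2.17&\colon\ 50\alpha+3\delta+12D, & 3.8&\colon\ 48\alpha+10(3\alpha+3\beta).
\end{align*}

For \No2.13, $\alpha-\gamma$ is the divisor where $Y_p$ contains the scroll. For \No2.20, $\alpha-\beta+2\sigma$ is the divisor where $\mathcal A$ meets $\bigwedge^2W^\perp$. On both of these, and on $D$ for \No3.7, $Y_p$ is singular. For \No3.6, $2\alpha+4\beta$ is the divisor where the line meets the quartic. For \No3.8, $3\alpha+3\beta$ is the discriminant of the conic.

For \No2.16, evaluate the determinant sextic of the pencil, and its Hessian, at the quadric which contains the plane of $C_p$. This gives invariant sections of $6(\alpha-\gamma)$ and $8(\alpha-\gamma)+2\alpha$. They have no common zero when $Y_p$ is smooth, and we use each of them in turn for the last term.

The divisor $\delta$ contains every singular $C_p$ outside $D$. Indeed, the pairs consisting of such a curve and a singular point form an irreducible variety, because the condition on $1$-jets is irreducible. For the $2\times3$ determinantal curves, the jets at which the matrix vanishes are limits of non-transverse rank one jets, by scaling the constant term.

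Hence the locus of smooth members is a union of sets $P_s$. It therefore lies in $P^{\mathrm{ss}}$ and is saturated for the quotient map. By Theorem \ref{theorem:main}, every smooth member is K-semistable and has a smooth K-polystable degeneration. Outside \No2.20 and 3.8, all smooth members have finite automorphism groups \cite{CPS}. Their orbits are then closed in $P^{\mathrm{ss}}$, so they are K-stable.
\end{proof}

\end{document}
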